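\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{hyperref}
\DeclareMathOperator{\mad}{mad}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\reach}{\Rightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{clm}{Claim}[section]
\newtheorem{example}{Example}
\newcommand\exampleEnd{\hfill\hbox{$\diamondsuit$}}
\newenvironment{clmproof}{\par\noindent\underline{Proof.}\space}%
{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\diamondsuit$}\par\smallskip}

\title{A Short Proof of the Clique Bound for Squares of\\
Graphs with Maximum Average Degree at most 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cranston and Yu showed that a graph $G$ with maximum degree at most $D$ has
$\omega(G^2)\le\frac52D+72$ if it is 2-degenerate (with 60 in place of 72 for
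large $D$), and has $\omega(G^2)\le\frac52D+532$ if $\mad(G)<4$. We give a
short, self-contained proof of one statement that implies all of these bounds:
if $\mad(G)\le4$, then $\omega(G^2)\le\frac52D+60$ for every $D$. We orient
$G$, discard at most 60 vertices of the clique, and average over the neighbors
of one vertex in an auxiliary multigraph. With a little more work, the method
gives the best constants for large $D$. It recovers the bound $\frac52D$ of Kim
and Lian for 2-degenerate graphs, and it gives the bound $\frac52D+1$, which is
attained infinitely often, for graphs with $\mad(G)<4$.
\end{abstract}

\section{Introduction}
\label{intro-sec}

Two distinct vertices of a graph $G$ are adjacent in its \emph{square}, $G^2$,
when their distance in $G$ is at most 2. We study the clique number
$\omega(G^2)$ when $G$ is sparse. The \emph{maximum average degree},
$\mad(G)$, is the largest value of $2|E(F)|/|V(F)|$ over the nonempty subgraphs
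$F$ of $G$. We call $G$ \emph{2-degenerate} if every such $F$ has minimum
degree at most 2; this implies $\mad(G)<4$. Graphs are finite and simple, while
multigraphs may have parallel edges but no loops. Our main purpose is to give a
short proof of the following theorem.

\begin{thm}
\label{main1}
Let $D$ be a positive integer. Every graph $G$ with $\mad(G)\le4$ and
$\Delta(G)\le D$ satisfies $\omega(G^2)\le\frac52D+60$.
\end{thm}

Theorem~\ref{main1} contains both main results of Cranston and Yu~\cite{CY}.
For 2-degenerate graphs they proved the bound $\frac52D+72$ in general and the
bound $\frac52D+60$ when $D\ge1729$. For graphs with $\mad(G)<4$ they proved
the bound $\frac52D+532$. Continuing our argument gives sharp constants for
large $D$.

\begin{thm}
\label{main2}
Let $D$ be an integer with $D\ge8000$, and let $G$ be a graph with
$\Delta(G)\le D$.
\begin{enumerate}
\item[(i)] If $G$ is 2-degenerate, then $\omega(G^2)\le\frac52D$.
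\item[(ii)] If $\mad(G)<4$, then $\omega(G^2)\le\frac52D+1$.
\end{enumerate}
\end{thm}

Part (i) was proved for $D\ge3.3\times10^6$ by Kim and Lian~\cite{KL}, who
built on the results of~\cite{CY}. To our knowledge, part (ii) is new.

These problems come from the study of $\chi(G^2)$, which is surveyed
in~\cite{survey}. Charpentier conjectured that $\chi(G^2)\le2\Delta(G)$ when
$\mad(G)<4$ and $\Delta(G)$ is large, and Kim and Park~\cite{KP} found
counterexamples. Hocquard, Kim, and Pierron~\cite{HKP} then proved that
$\chi(G^2)\le3\Delta(G)+1$ when $\mad(G)<4$ and $\Delta(G)\ge8$. They also gave
the first construction below, and asked whether $\frac52\Delta(G)$ colors
suffice for large $\Delta(G)$.

Both of our examples use the same operation. To \emph{complete} a vertex set
$S$, we add a new common neighbor, of degree 2, for each pair in $S$ at
distance more than 2. This makes $S$ a clique in the square. Adding a vertex of
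degree 2 preserves 2-degeneracy. It also preserves the condition $\mad(G)<4$,
which says that $|E(F)|<2|V(F)|$ for all nonempty subgraphs $F$.

\begin{example}[\cite{HKP}]
\label{example1}
Let $D=4j$, with $j\ge2$. Take five vertices, and for each pair of them add $j$
new vertices adjacent to just that pair. Complete the set $S$ of these $10j$
new vertices. The five original vertices have degree $D$, and those in $S$ have
degree $3j+2\le D$. The graph is 2-degenerate and $|S|=\frac52D$, so
Theorem~\ref{main2}(i) is sharp.
\exampleEnd
\end{example}

\begin{example}
\label{example2}
Theorem~\ref{main2}(ii) is also sharp. Let $D=6j+4$, with $j\ge1$. Join every
vertex of $A=\{a_1,a_2,a_3\}$ to every vertex of $B=\{b_1,b_2,b_3\}$. Add a
vertex $p$ with neighborhood $A$ and a vertex $q$ with neighborhood $B$. So far
we have $K_{4,4}$ minus an edge, which has maximum average degree less than 4.
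Now attach new vertices of degree 2 to each pair in $A\cup B$, using $j-1$ of
them if the pair lies within $A$ or within $B$, and $j+1$ otherwise. Let $S$
consist of all vertices so far. Then
$|S|=8+6(j-1)+9(j+1)=\frac52D+1$. Up to symmetry, $S$ has four kinds of
vertices.
\begin{center}
\small
\begin{tabular}{l|c|l|c}
vertex & degree & vertices at distance more than 2 & their number\\ \hline
$a_1$ & $5j+5$ & those attached to $\{a_2,a_3\}$ & $j-1$\\
$p$ & $3$ & $q$, and those attached within $B$ & $3j-2$\\
attached to $\{a_1,a_2\}$ & $2$ & $a_3$, $q$, and those attached within
$B\cup\{a_3\}$ & $6j+2$\\
attached to $\{a_1,b_1\}$ & $2$ & those attached within
$\{a_2,a_3,b_2,b_3\}$ & $6j+2$
\end{tabular}
\end{center}
The two numbers in each row have sum at most $D$. So completing $S$ gives a
graph $G$ with $\Delta(G)=D$, $\mad(G)<4$, and $\omega(G^2)\ge\frac52D+1$.
\exampleEnd
\end{example}

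\subsection{Overview of Proofs}

The proof of Theorem~\ref{main1} has two steps. In Section~\ref{multi-sec} we
bound the size of a multigraph in which each edge is disjoint from few others.
In Section~\ref{mad-sec} we show that all but at most 60 vertices of a large
clique in $G^2$ can be viewed as the edges of such a multigraph. These two
sections are the entire proof, and their only outside input is Hall's Theorem.

This plan is due to Cranston and Yu~\cite{CY}; what we simplify is each of its
steps. Their proof of the multigraph bound takes ten claims, which
progressively restrict the complement of the underlying simple graph. We
instead sum one inequality over the neighbors of a vertex of minimum degree.
Kim and Lian~\cite{KL} used sums of this kind, along with vertices of small
degree, to describe the multigraph after applying the bound of~\cite{CY}. Our
observation is that a single such sum proves the bound itself.

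For the second step, Cranston and Yu pass tokens along a degeneracy order and
then rebuild both the graph and the order. They do this separately for their
two classes of graphs. We use an orientation with out-degrees at most 2, which
exists for both classes. Kierstead, Yang, and Yi~\cite{KYY} used such
orientations to bound the degeneracy of $G^2$, and they sorted short paths by
the directions of their edges, as we do. Our function $t$ is an analogue of the
token count in~\cite{CY}, and Claim~\ref{pair-clm} adapts the key inequality
there. Because this claim concerns \emph{both} ends of a short directed path,
one round of deletions removes all such paths from the clique. We need no
minimal counterexample, no changes to the graph, no discharging, and no prior
bound on $\omega(G^2)$.

In Section~\ref{sharp-sec} we prove Theorem~\ref{main2}. There we follow the
outline of Kim and Lian: the multigraph has six vertices, every two of them are
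adjacent, and a count over the 15 pairs finishes the proof.

\section{Multigraphs with Few Disjoint Edges}
\label{multi-sec}

Two edges are \emph{disjoint} if they have no common endpoint. The next result
is the multigraph theorem of~\cite{CY}, except that our hypothesis allows $D$
disjoint edges rather than $D-2$.

\begin{thm}
\label{multi-thm}
Let $D$ be a positive integer and let $H$ be a multigraph with
$\Delta(H)\le D$. If every edge of $H$ is disjoint from at most $D$ edges, then
$|E(H)|\le\frac52D$.
\end{thm}

\begin{proof}
Suppose that $H$ has $m$ edges, with $m>\frac52D$. Discard all isolated
vertices, and let $n$ be the number of vertices that remain. Since
$nD\ge2m>5D$, we have $n\ge6$.

Give each edge weight $5/m$. The total weight is 5, and any $D$ edges together
weigh less than 2. Let $d(u)$ be the weight of the edges at $u$, and let
$\mu(uv)$ be the weight of the edges joining $u$ and $v$. So $d(u)<2$ for all
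$u$, and $\sum_ud(u)=10$. If $u$ and $v$ are adjacent, then the edges avoiding
both of them weigh less than 2; that is,
\begin{equation}
d(u)+d(v)-\mu(uv)>3.
\label{edge-ineq}
\end{equation}
Choose $v$ to minimize $d(v)$, let $\delta:=d(v)$, and let $u_1,\ldots,u_k$ be
the distinct neighbors of $v$. Since $\sum_i\mu(u_iv)=\delta$, summing
\eqref{edge-ineq} over these neighbors gives
\[
\sum_{i=1}^k d(u_i)+(k-1)\delta>3k.
\]
Now $\sum_id(u_i)$ is less than $2k$. It is also at most $10-(6-k)\delta$,
since each of the other $n-k$ vertices contributes at least $\delta$ to
$\sum_ud(u)$, and $n\ge6$. These two estimates give, respectively,
\begin{equation}
(k-1)\delta>k\qquad\mbox{and}\qquad 10>7\delta+k(3-2\delta).
\label{two-ineqs}
\end{equation}

If $\delta\le\frac32$, then the first inequality forces $k\ge4$. So the second
gives $10>12-\delta$, a contradiction. If $\delta>\frac32$, then
$n\delta\le10$ forces $n=6$, so $k\le5$ and $\delta\le\frac53$. Now the second
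inequality gives $10>15-3\delta\ge10$, again a contradiction.
\end{proof}

\section{Big Cliques in Squares of Graphs with Mad at most 4}
\label{mad-sec}

Let $G$ be a graph with $\mad(G)\le4$ and $\Delta(G)\le D$. Let $S$ be a
maximum clique in $G^2$, and let $s:=|S|$. We may assume that $s>2D+6$, since
otherwise Theorem~\ref{main1} holds for $G$.

We orient $G$ so that every out-degree is at most 2. This is possible by a
result of Hakimi~\cite{Hakimi}, whose proof we recall. Any $i$ edges of $G$
together have at least $i/2$ endpoints. So Hall's Theorem, applied with two
copies of each vertex, assigns each edge to one of its endpoints with no vertex
receiving more than two edges. Direct each edge away from its assigned
endpoint.

Write $x\reach y$ if there is a directed path of length 1 or 2 from $x$ to $y$.
For each $x$, at most $2+4=6$ vertices $y$ have $x\reach y$. For $x\in S$, let
$t(x)$ be the number of vertices $y\in S$ with $y\reach x$. Thus
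\begin{equation}
\sum_{x\in S}t(x)\le6s.
\label{total-ineq}
\end{equation}

Fix $x\in S$. Every other vertex $z$ of $S$ is within distance 2 of $x$, so it
has at least one of the following four \emph{types} with respect to $x$.
\begin{enumerate}
\item[(a)] $x\reach z$. At most 6 vertices have this type.
\item[(b)] $z\reach x$. Exactly $t(x)$ vertices have this type.
\item[(c)] $x$ and $z$ have a common in-neighbor. Each in-neighbor of $x$ has
at most one other out-neighbor, so the number of these vertices is at most the
in-degree of $x$, which is at most $D$.
\item[(d)] $x$ and $z$ have a common out-neighbor.
\end{enumerate}

\begin{clm}
\label{pair-clm}
If $x,y\in S$ and $x\reach y$, then $t(x)+t(y)\ge s-2D-6$.
\end{clm}
\begin{clmproof}
Some out-neighbor $w$ of $x$ either equals $y$ or has $y$ as an out-neighbor.
In both cases, every in-neighbor $z$ of $w$ has $z\reach y$. So $w$ has at most
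$t(y)$ in-neighbors in $S$, one of which is $x$. The other out-neighbor of $x$,
if there is one, has at most $D$ in-neighbors. Hence $x$ and the vertices of
type (d) together number at most $t(y)+D$. Adding the bounds for types (a),
(b), and (c) gives $s\le t(y)+D+6+t(x)+D$.
\end{clmproof}

Let $\theta:=\frac12(s-2D-6)$ and let $S':=\{x\in S:t(x)<\theta\}$. By
Claim~\ref{pair-clm} and~\eqref{total-ineq},
\begin{equation}
\mbox{no $x,y\in S'$ have $x\reach y$,}\qquad\mbox{and}\qquad
|S\setminus S'|\le6s/\theta.
\tag{$\star$}
\label{key}
\end{equation}
Form $H$ by taking, for each $x\in S'$, one edge whose endpoints are the
out-neighbors of $x$.

\begin{clm}
\label{H-clm}
If $|S'|>2D$, then every vertex of $S'$ has two out-neighbors, and $H$ is a
multigraph that satisfies the hypotheses of Theorem~\ref{multi-thm}.
\end{clm}
\begin{clmproof}
Fix $x\in S'$. By~\eqref{key}, every other vertex of $S'$ has type (c) or (d).
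If $x$ has at most one out-neighbor, then $x$ and the vertices of type (d)
together number at most $D$. This gives $|S'|\le2D$, a contradiction. So $H$ is
a multigraph, and $\Delta(H)\le\Delta(G)\le D$. If the edges of $H$ arising
from $x$ and $z$ are disjoint, then $z$ does not have type (d), so it has type
(c). At most $D$ vertices have type (c).
\end{clmproof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Suppose that $s>\frac52D+60$. Then $2D+6<\frac45s$, so $\theta>s/10$. Now
\eqref{key} gives $|S\setminus S'|\le60$, so $|S'|>\frac52D$. Since
$|E(H)|=|S'|$, Claim~\ref{H-clm} contradicts Theorem~\ref{multi-thm}.
\end{proof}

\section{Biggest Cliques when the Maximum Degree is Large}
\label{sharp-sec}

In this section we prove Theorem~\ref{main2}. We keep the notation of
Section~\ref{mad-sec}, and we assume that $D\ge8000$ and $s>\frac52D$, since
for smaller $s$ there is nothing to prove. Now $\theta>s/10-3$, so
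$6s/\theta<60s/(s-30)<61$. Hence $|S\setminus S'|\le60$. Letting $m:=|S'|$, we
get $m>\frac52D-60\ge19940$. In particular $m>2D+7$, so Claim~\ref{H-clm}
applies. Let $T$ be the set of out-neighbors of vertices in $S'$, which we take
as the vertex set of $H$.

\begin{clm}
\label{two-clm}
In $G$, each vertex of $S$ has at least two neighbors in $T$. Hence $|T|\ge6$.
\end{clm}
\begin{clmproof}
Suppose that some $z\in S$ has at most one neighbor in $T$. We count the
vertices $x\in S'$. At most 7 have $x=z$ or $z\reach x$. At most $D$ have an
out-neighbor adjacent to $z$, since that out-neighbor lies in $T$. Each
remaining $x$ is an in-neighbor of $z$ or has a common in-neighbor with $z$.
Since $S'$ is independent in $G$, by~\eqref{key}, each in-neighbor of $z$
accounts for at most one such $x$. Thus $m\le2D+7$, a contradiction. The second
statement follows because $D|T|\ge2s>5D$.
\end{clmproof}

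\begin{clm}
\label{six-clm}
We have $|T|=6$, and $H$ has more than 360 edges between each two vertices.
\end{clm}
\begin{clmproof}
We repeat the proof of Theorem~\ref{multi-thm}, with the same notation and with
the error term $\eps:=120/m<\frac1{100}$. Since $D<\frac25m+24$, any $D$ edges
weigh less than $2+\eps$. So \eqref{edge-ineq} holds with $3-\eps$ in place of
3. As $|T|\ge6$, the inequalities~\eqref{two-ineqs} become
\[
(k-1)\delta>k(1-2\eps)\qquad\mbox{and}\qquad 10>7\delta+k(3-\eps-2\delta).
\]
If $\delta\le\frac{10}7$, then the first forces $k\ge4$. Since
$3-\eps-2\delta>0$, the second gives $10>12-4\eps-\delta$, which is false. Thus
$7\delta>10$, so $|T|=6$ and $k\le5$. The second inequality now shows that
$3-\eps-2\delta<0$, and hence that $10>15-5\eps-3\delta$. Therefore
$\delta>\frac53-2\eps$.

Any two adjacent vertices $u,u'$ of $H$ satisfy
\[
\mu(uu')<d(u)+d(u')-3+\eps\le(10-4\delta)-3+\eps<\tfrac13+9\eps,
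\]
and the final bound is trivial for nonadjacent vertices. Each $d(u)$ is a sum
of five values of $\mu$, so every two vertices $u,u'$ have
$\mu(uu')>\delta-4(\frac13+9\eps)>\frac13-38\eps$. The number of edges joining
them thus exceeds $\frac m5(\frac13-38\eps)=\frac m{15}-912>360$.
\end{clmproof}

\begin{clm}
\label{miss-clm}
For all distinct $u,v\in T$, at most $D-2$ vertices of $S$ lie outside
$N_G[u]\cup N_G[v]$.
\end{clm}
\begin{clmproof}
If $x\in S'$ and $t(x)>0$, then~\eqref{key} gives $y\reach x$ for some
$y\in S\setminus S'$. This holds for at most $6\times60$ vertices $x$. So, by
Claim~\ref{six-clm}, some $x\in S'$ has out-neighbors $u$ and $v$ and has
$t(x)=0$. With respect to this $x$, no vertex has type (b). The set
$N_G[u]\cup N_G[v]$ contains $x$ and all vertices of types (a) and (d).
Finally, $x$ has in-degree at most $D-2$, so at most $D-2$ vertices have
type~(c).
\end{clmproof}

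\begin{proof}[Proof of Theorem~\ref{main2}]
Let $F:=G[S\cup T]$. We have $|E(F)|\le2|V(F)|-r$, where $r=3$ in case (i) and
$r=1$ in case (ii). For each vertex $z$, let $\ell(z)$ be its number of
neighbors in $T$. Since $|V(F)|=|S\setminus T|+6$,
\begin{equation}
\sum_{z\in S\setminus T}(\ell(z)-2)+\frac12\sum_{z\in T}\ell(z)
\le|E(F)|-2|S\setminus T|\le12-r.
\label{sparse-ineq}
\end{equation}
Consider $z\in S$ and write $\ell:=\ell(z)$, so $\ell\ge2$ by
Claim~\ref{two-clm}. The number of pairs $\{u,v\}\subseteq T$ with
$z\notin N_G[u]\cup N_G[v]$ is
\[
\binom{6-\ell}2\ge6-3(\ell-2)\quad\mbox{if $z\notin T$},\qquad\mbox{and}\qquad
\binom{5-\ell}2\ge6-\frac{3\ell+1}2\quad\mbox{if $z\in T$}.
\]
(For $\ell\ge4$ the right sides are at most 0, and $\ell=2,3$ are checked
directly.) We sum Claim~\ref{miss-clm} over all 15 pairs in $T$, and then
apply~\eqref{sparse-ineq}, to get
\[
15(D-2)\ge6s-3\sum_{z\in S\setminus T}(\ell(z)-2)
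-\sum_{z\in T}\frac{3\ell(z)+1}2\ge6s-3(12-r)-3.
\]
Hence $s\le\frac52D+\frac12(3-r)$, which proves both parts.
\end{proof}

\section{Open Questions}

Among graphs $G$ with $\Delta(G)\le D$, let $f(D)$ be the largest value of
$\omega(G^2)$ when $G$ is 2-degenerate, and let $g(D)$ be the largest value
when $\mad(G)<4$. Cranston and Yu~\cite{CY} asked when these are equal.
Theorem~\ref{main2} and Example~\ref{example2} show that $g(D)>f(D)$ whenever
$D\ge8000$ and $D\equiv4\pmod6$. For all large $D$, a variant of
Example~\ref{example1} gives $f(D)\ge\lfloor\frac52D\rfloor$ (see~\cite{KL}),
so $g(D)-f(D)$ is 0 or 1.

\begin{ques}
For which other large values of $D$ is $g(D)=f(D)+1$?
\end{ques}

Small degrees behave differently. For instance, an example in~\cite{HKP} shows
that $g(4)\ge13$. So the constant 60 in Theorem~\ref{main1} cannot be lowered
below 3.

\begin{ques}
What is the least $c$ such that $g(D)\le\frac52D+c$ for every $D$?
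\end{ques}

Our arguments rely on every two vertices of $S$ being adjacent in $G^2$, so
they give no upper bound on $\chi(G^2)$. Example~\ref{example2} shows that
$\frac52\Delta(G)$ colors do not always suffice when $\mad(G)<4$, however large
$\Delta(G)$ is. But the question of Hocquard, Kim, and Pierron may still have a
positive answer up to an additive constant.

\begin{ques}
Is there a constant $c$ such that $\chi(G^2)\le\frac52\Delta(G)+c$ whenever
$\mad(G)<4$?
\end{ques}

\end{document}
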